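# Invariants of vectors, covectors and matrices: cluster structures in every dimension and the Fomin–Pylyavskyy localization conjecture

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Let V = ℂⁿ with n ≥ 3, let G = SL(V), and put

$$X=(V^*)^a\times V^b\times G^c,\qquad R=R_{a,b,c}(V)=\mathbb C[X]^G .$$

Given a seed, let 𝒜 be the ℂ-algebra generated by all cluster and frozen variables. Let 𝒰 be the ring of elements which, in every seed, are Laurent in the mutable variables and polynomial in the frozen ones. A superscript ° means that the frozen variables are inverted.

Let S be a compact connected oriented surface of genus g with h ≥ 1 boundary components, where c = 2g+h−1. Its boundary carries a white and b black marked points, with at least one on each component.

### Known results

**Theorem FP** (Fomin–Pylyavskyy [FP1, §8]). *Let n = 3, and suppose the colours do not alternate along any boundary component. The seeds attached in [FP1, §7] to the triangulations of S are mutation equivalent, and 𝒜 ⊆ R ⊆ 𝒰°.*

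They conjectured that 𝒜° = R° = 𝒰°. The other closest results that I know are the following.

- For the disk (c = 0), the equality 𝒜 = R was proved for n = 3 in [FP2]. Carde [Ca] treated separated colours with a,b ≥ n. Fu [Fu] treated admissible colourings with n odd and a+b > n².
- Fraser and Pylyavskyy [FrP] defined seeds in higher rank for surfaces whose boundary points all carry vectors.
- For the Fock–Goncharov algebras [FG], where marked points carry generic flags, Ishibashi, Oya and Shen [IOS] proved 𝒜° = 𝒰° on unpunctured surfaces with at least two marked points. These are different rings: adjacent flags in our setting are never generic.
- For SL₂, the case of one marked point was settled in [CLS].

### New results

Throughout, c ≥ 1. Admissibility is defined in §2. For n = 3 it is the non-alternating condition.

**Theorem A.** *For every n ≥ 3 and every admissible S, each taut triangulation gives an explicit seed of full rank with*

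$$\mathcal A\subseteq R=\mathcal U .$$

*No frozen variable is inverted. Up to rescaling variables by constants, these seeds are mutation equivalent. For n = 3 they define the cluster structure of [FP1].*

**Theorem B.** *The Fomin–Pylyavskyy conjecture holds: for n = 3 and every non-alternating S, we have 𝒜° = R° = 𝒰°. This includes surfaces with a single marked point.*

**Theorem C.** *Let n ≥ 3 and h ≥ 2. Suppose each boundary component is monochrome or has n−1 consecutive points of one colour. Then 𝒜° = R° = 𝒰°.*

Taking monochrome boundary components gives the following. Exclude the triples excluded in [FP1], namely a = b = 0, a+b = 1 with c odd, and a = b = 1 with c even. Then **R is an upper cluster algebra for every n ≥ 3 and c ≥ 1**. If a+b ≥ 3, we can take h = 2 or 3, and R° is then the cluster algebra itself.

For n ≥ 4, I do not prove 𝒜° = 𝒰° outside the range of Theorem C. Theorem FP is used only for the comparison at the end of §4 and for statement (8) in §6.

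### Standard facts

The rings ℂ[X] and R are factorial with constant units, and primes of R remain prime in ℂ[X]. We use the Laurent phenomenon 𝒜 ⊆ 𝒰. For a seed of full rank, 𝒰° is the intersection of the Laurent rings of that seed and its neighbours [BFZ, Cor. 1.9].

By [P], R is generated by traces of words in the matrices, and by pairings and determinants of translates of the vectors and covectors. This gives the following principle.

**Lattice principle.** Consider a point of X over a field K, and a ℂ-subalgebra B ⊂ K. A *lattice* is the B-span of a basis of Kⁿ whose determinant is a unit of B. Suppose a lattice L is preserved by the matrices and contains the vectors, and its dual L\* contains the covectors. Then every element of R takes a value in B.

## 2. Flags and triangulations

Choose a direction on each boundary component, and write p+1 for the marked point after p. We work on the universal cover, whose boundary components we call *boundary lines*.

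The group π = π₁(S) is free of rank c. So a point of X is a homomorphism π → G together with an equivariant choice of vectors v_p at black points and covectors w_p at white points.

Identify ΛⁿV with ℂ. Following [FP1, Fu], put $F_p^0=F_p^n=1$, and for 0 < k < n put

$$F_p^k=v_p\wedge F_{p+1}^{k-1}\quad(p\text{ black}),\qquad F_p^k=\iota_{w_p}F_{p+1}^{k+1}\quad(p\text{ white}).\tag{1}$$

We call S **admissible** if this recursion always terminates. This holds if each boundary line has n−1 consecutive points of one colour.

Write $E_p=F_p^1\in V$ and $H_p=F_p^{n-1}\in V^*$. The frozen variables will be

$$f_p=H_{p+1}(v_p)\quad(p\text{ black}),\qquad f_p=w_p(E_{p+1})\quad(p\text{ white}).$$

Let X° be the locus where all f_p are nonzero. By induction along (1), the $F_p^k$ are decomposable, those which are nonzero span nested subspaces, and on X° all are nonzero. So on X° each F_p is a *decorated flag*.

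Let deg denote total degree in the vectors and covectors. Then (cf. [Fu])

$$\sum_p\deg f_p=n(a+b).\tag{2}$$

Indeed, draw n arrows for each marked point p of S. These are (p,k) → (p+1,k−1) for 1 ≤ k ≤ n if p is black, and (p,k) → (p+1,k+1) for 0 ≤ k < n if p is white. Each (p,k) with 0 < k < n has one incoming and one outgoing arrow. Admissibility excludes cycles, so the arrows split into the paths computing the f_p.

Each boundary segment (p,p+1) has a *head* P, a *tail* Q and a vector v:

- if p is black, P = p, Q = p+1 and v = v_p;
- if p is white, P = p+1, Q = p and $v=E_{p+1}/f_p$.

For 1 ≤ k ≤ n we have

$$v\wedge F_Q^{k-1}=\pm F_P^k,\tag{3}$$

except that the right side has an extra factor f_p for black p and k = n, and 1/f_p for white p and k = 1. In the white case, contract the identity $E_{p+1}\wedge F^k_{p+1}=0$ with w_p.

Arcs are always simple. An arc is *essential* if its lifts join different boundary lines. A triangulation is *taut* if all its arcs are essential (cf. [FrP]). Its triangles are *inner* (three arcs) or *boundary* triangles (two distinct arcs and one segment).

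**Lemma 1** (cf. [FrP]). *Compatible essential arcs extend to a taut triangulation. Any two taut triangulations are connected by flips through taut triangulations.*

*Proof.* Extend the arcs to any triangulation. If there are inessential arcs, take one spanning the most segments. The triangle on its far side has its third vertex on another boundary line, so flipping it gives an essential arc. Repeat.

A maximal chain of boundary triangles is a *band*. It is described by a shuffle of the segments on its two sides, and flips transpose adjacent letters of the shuffle. On an annulus, a taut triangulation is a periodic lattice path, and these transpositions connect all such paths.

On other surfaces, collapse the boundary components to punctures and the bands to edges. This gives an ideal triangulation τ whose faces are the inner triangles. Up to shuffles, the taut triangulation is determined by τ and an assignment of marked points to the corners of τ. The possible assignments are those which are periodic and weakly monotone on each boundary line.

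Moving one corner by one step, preserving monotonicity, is a flip after a suitable shuffle. Any two assignments can be raised to their maximum by such steps.

Finally, let e be a flippable edge of τ. Each endpoint of e meets another edge, so some assignment makes the band of e empty. The flip of e is then a flip of the taut triangulation. Ideal triangulations are connected by flips [H]. ∎

**Lemma 2** (cf. [IOS]). *Let o and o′ lie on different boundary components of a compact connected oriented surface. Simple paths from o to o′ generate the fundamental groupoid on {o,o′}.*

*Proof.* The fundamental group at o is generated by simple loops γ. Each component of the complement of γ has a corner at o, so there is a simple path δ from o to o′ disjoint from γ. Join δ to an adjacent end of γ. This shows that γδ or γ⁻¹δ is simple. ∎

## 3. The seed and the equality R = 𝒰

Write $[A^iB^jC^k]=F_A^i\wedge F_B^j\wedge F_C^k$ when i+j+k = n, and similarly for two or four points. For a taut triangulation T, let **x**(T) consist of the frozen variables f_p and the following mutable variables:

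- $[A^kB^{n-k}]$ with 0 < k < n, for each arc AB;
- $[A^iB^jC^k]$ with i,j,k > 0, for each inner triangle ABC.

Signs are chosen arbitrarily. Let X_T be the locus where the mutable variables are nonzero.

**Lemma 3.** *Equivariantly, $X_T\cong G\times(\mathbb C^*)^{\rm mutable}\times\mathbb C^{\rm frozen}$, with **x**(T) as coordinates on the last two factors.*

*Proof.* The group G acts simply transitively on pairs of decorated flags with prescribed nonzero values $[A^kB^{n-k}]$. Given the flags on one arc of a triangle, the triangle's variables determine the third flag by regular formulas, as follows.

In an inner triangle, $F_C^k$ is obtained from $F_C^{k-1}$ by choosing a vector modulo $F_C^{k-1}$. The n−k+1 quantities $[A^iB^jC^k]$ are linear coordinates on this vector. This is because F_A and F_B induce transversal flags in the quotient.

In a boundary triangle (p,p+1,C), the quantities $[p^kC^{n-k}]$ and f_p are linear coordinates on v_p or w_p. Up to invertible monomials, they are its coordinates in a basis adapted to $F_{p+1}$ and F_C. This constructs the triangle from the arc (p+1,C). Simple transitivity then lets us attach it along either arc.

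Gluing the triangles in the universal cover gives a homomorphism π → G, vectors, covectors and flags satisfying (1). By admissibility these flags are the F_p. This inverts the coordinate map. ∎

We also need an undecorated gluing construction. A *model* of a triangle is a triple of flags spanned by the initial segments of three lists of n−1 independent vectors. For a boundary triangle, the lists at the head, tail and apex must have the form

$$(v,a_1,\dots,a_{n-2}),\qquad(a_1,\dots,a_{n-1}),\qquad(b_1,\dots,b_{n-1}),$$

where $v,a_1,\dots,a_{n-1}$ is a basis.

Choose a model for each triangle, and for each arc an element of G matching its two pairs of flags. Let v_p span the line of the flag at each black p, and let w_p define its hyperplane at each white p. By induction along (1), this is a point of X° whose flags F_p are the given ones.

**Lemma 4.** *For each x ∈ **x**(T) there is a point of X where x is the only vanishing variable. The variables are pairwise non-associate primes of R.*

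*Proof.* For frozen x, use Lemma 3. Let x be mutable. In a model, the variables correspond to distinct maximal minors of a generic matrix. These are distinct irreducible polynomials, so any one can vanish alone. Choose models in which only x vanishes. They can be glued, because pairs of flags failing exactly one given transversality condition form one G-orbit.

By Lemma 3, inverting all variables in R gives their Laurent ring. Its units modulo constants have two bases: the variables, and the primes dividing them. These bases have the same size. Each variable has a prime factor dividing no other variable, so it is a power of that prime. Comparing the bases shows that the exponent is one. ∎

### The quiver

In a counterclockwise inner triangle ABC, put $\Delta_{ijk}=[A^iB^jC^k]$. Draw the Fock–Goncharov cycles

$$\Delta_{i+1,j+1,k}\to\Delta_{i,j+1,k+1}\to\Delta_{i+1,j,k+1}\to\Delta_{i+1,j+1,k}\qquad(i,j,k\ge0,\ i+j+k=n-2).$$

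In the boundary triangle on (p,p+1) with apex C, put $y_k=[P^kC^{n-k}]$ and $z_k=[Q^kC^{n-k}]$. Draw

$$y_k\to y_{k+1}\to z_k\to y_k\qquad(0<k<n).$$

For black p, set y_n = f_p. For white p, omit the vertex y_n and add y₁ → f_p → z₁. If PQC is clockwise, reverse all arrows of this triangle.

Cancel 2-cycles, and put $\hat y_x=\prod_{x\to y}y\big/\prod_{y\to x}y$ for mutable x.

**Lemma 5.** *The monomials ŷ_x are multiplicatively independent, and none is a proper power. On the divisor x = 0, the function ŷ_x is a constant ±1.*

*Proof.* Let x = Δ_{ijk} be a face variable. Work modulo $F_A^{i-1}\wedge F_B^{j-1}\wedge F_C^{k-1}$, and let a,a′, b,b′, c,c′ be the next vectors of the three flags. Pair a∧a′, b∧b′, c∧c′ with a,b,c. The resulting matrix has zero diagonal, and its determinant vanishes when x = [abc] does. The two terms of the determinant are, up to sign, the numerator and denominator of ŷ_x. So ŷ_x = ±1 on x = 0.

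Now let $x=[A^iB^j]$, where AB is a counterclockwise side of a triangle. Put

$$\alpha=F_A^{i-1}\wedge F_B^j,\qquad\beta=F_A^i\wedge F_B^{j-1}.$$

We claim that the contribution κ of this triangle to ŷ_x has two properties.

1. Under changes of decoration, κ scales like α/β.
2. At a general point of x = 0, we have α = ±κβ.

For an inner triangle, κ = ±(α∧E_C)/(β∧E_C). For x = z_k, formula (3) gives κ = ±(α∧v)/(β∧v). Both properties follow in these cases.

For x = y_k, take PQC counterclockwise; the other orientation inverts both κ and α/β. In the black case,

$$\kappa=\frac{y_{k+1}z_{k-1}}{y_{k-1}z_k},\qquad y_0=z_0=1 .$$

Use lists as in a model, scaled to give the decorations. For k ≥ 2, work modulo $a_1,\dots,a_{k-2},b_1,\dots,b_{n-k-1}$, and let a,a′,b,b′ be the next vectors. Then

$$x=\pm[vab],\quad\alpha=\pm v\wedge a,\quad\beta=\pm v\wedge b,\quad\kappa=\pm\frac{[vaa'][abb']}{[vbb'][aa'b]}.$$

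Property 1 is visible from this. If b = λv+μa, then κ = ±1/μ, which is property 2. For k = 1, the two-dimensional quotient gives α = ±v, β = ±b and κ = ±[va₁]/[ba₁], and both properties hold.

In the white case, both κ and α/β acquire a factor f_p for k = 1 and 1/f_p for k = 2. This proves the claim.

The triangle across AB interchanges α and β. Hence ŷ_x = ±1 on x = 0, and the sign is constant because this divisor is irreducible. Moreover, every ŷ depends only on the undecorated flags.

At a point with no vanishing variables, reglue along one arc by an element t of the torus fixing its two flags. By property 1, the n−1 functions ŷ of that arc are multiplied by the simple roots $(t_i/t_{i+1})^{\pm1}$. All other ŷ are unchanged. So no arc ŷ occurs in a multiplicative relation.

Each variable restricts to a constant times a character of this torus. Simple roots are primitive characters for n ≥ 3, so no arc ŷ is a proper power.

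A face ŷ has six exponents ±1, so it is not a proper power. Within one triangle these exponent patterns are distinct translates of each other, hence independent. Models of different triangles can be chosen independently, which finishes the proof. ∎

So the exchange matrix has full rank. We can therefore rescale the variables by constants so that **ŷ_x = −1 on x = 0 for every mutable x**. This defines our seed, and it disposes of all signs, including for even n.

By Lemma 5, each exchange polynomial Φ_x is irreducible in the Laurent ring of the other variables. It vanishes on x = 0, so x′ = Φ_x/x lies in R.

**Proposition 6.** *R = 𝒰.*

*Proof.* For mutable x, let Λ be the Laurent ring in the other variables. Put

$$Y_x=\operatorname{Spec}\Lambda[x,x'],\qquad\Lambda[x,x']=\Lambda[x^{\pm1}]\cap\Lambda[x'^{\pm1}].$$

An element of 𝒰 is regular on X_T by Lemma 3. It lies in Λ[x,x′], so it has no pole along x = 0, for each mutable x. Hence 𝒰 ⊆ R.

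For the converse we compare two differential forms. Let $\Omega=\bigwedge_{y\in\mathbf x(T)}dy/y$. The hypersurface Y_x = {xx′ = Φ_x} is smooth. Up to sign, Ω is its residue form, so Ω is regular and nowhere zero on Y_x.

Let θ be the contraction of the invariant volume form of X with the vector fields given by a basis of Lie(G). It is regular on X, has degree n(a+b), and is nonzero wherever the stabilizer is finite. By Lemma 3,

$$\theta=\text{const}\cdot\prod_pf_p\cdot\prod_{x\text{ mutable}}x^{m_x}\cdot\Omega\qquad(m_x\in\mathbb Z).$$

Let ξ be a point where only the mutable variable x vanishes. Since T has at least two arcs, some arc carries transversal decorated flags at ξ. So the stabilizer of ξ is trivial, and θ(ξ) ≠ 0. The map to Y_x is regular near ξ, so Ω is regular at ξ. Therefore m_x ≤ 0.

Comparing degrees and using (2) gives Σ m_x deg x = 0. All these degrees are positive, so every m_x is zero.

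Thus Ω(ξ) ≠ 0, and the map to Y_x is a submersion at ξ. An element of R is regular on Y_x away from x = 0. That divisor is irreducible because Φ_x is. A pole along it would pull back to a pole through ξ, which is impossible. Hence R ⊆ Λ[x,x′] for every x, and [BFZ] gives R ⊆ 𝒰°.

Finally, the order of a Laurent expansion along f_p = 0 is the same in all seeds, since no exchange polynomial is divisible by f_p. For elements of R it is nonnegative, by Lemma 3. So R ⊆ 𝒰. ∎

## 4. Independence of the triangulation

Write y ∼ z for equality up to a unit of R°, that is, a constant times a Laurent monomial in the f_p. Write y ≈ N₁+N₂ if y = u₁N₁+u₂N₂ for such units u₁,u₂. The next lemma lets us mutate without tracking quivers.

**Lemma 7.** *Let x be mutable in any seed of our mutation class, and let Λ be the Laurent ring in the other variables.*

*(a) xR° ∩ Λ = Φ_xΛ.*

*(b) Suppose y ∈ R° and xy ≈ N₁+N₂. Here N₁,N₂ are coprime monomials in the other mutable variables, and some variable occurs to the first power. Then y ∼ x′.*

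*Proof.* If xy = Ψ ∈ Λ, then y = x′Ψ/Φ_x is Laurent in the mutated seed. So Φ_x divides Ψ. The reverse inclusion holds because x′ ∈ R.

In (b), Ψ is irreducible in Λ, and Φ_x is not a unit, by full rank. Neither polynomial is divisible by a mutable variable, so Ψ ∼ Φ_x. ∎

There are three kinds of flips between taut triangulations. Each relation below is a three-term Plücker relation, combined with (3) in the last two cases. The first factor on the left is replaced by the second.

**Two inner triangles.** Put $\Delta_{ijkl}=[A^iB^jC^kD^l]$. Apply the octahedron recurrence of [FG], for i+j+k+l = n−2 and in increasing order of j+l:

$$\Delta_{i+1,j,k+1,l}\Delta_{i,j+1,k,l+1}\approx\Delta_{i+1,j+1,k,l}\Delta_{i,j,k+1,l+1}+\Delta_{i,j+1,k+1,l}\Delta_{i+1,j,k,l+1}.\tag{4}$$

**An inner and a boundary triangle.** Up to reversing the flip, it replaces QAB, PQB by PAB, PQA. Put $Y_{jkl}=[P^jA^kB^l]$ and $Z_{jkl}=[Q^jA^kB^l]$. For j,l ≥ 1, in increasing order of k, use

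$$Z_{jkl}\,Y_{j,k+1,l-1}\approx Y_{j+1,k,l-1}Z_{j-1,k+1,l}+Y_{jkl}Z_{j,k+1,l-1}.$$

**Two boundary triangles on opposite segments PQ and P′Q′.** Put $(AB)_k=[A^kB^{n-k}]$. Then

$$(PP')_k(QQ')_k\approx(PQ')_k(QP')_k+(PQ')_{k+1}(QP')_{k-1}.$$

This flips PP′ to QQ′. Solved for $(PQ')_k(QP')_k$ and used in increasing order of k, it flips PQ′ to QP′.

In each relation, two positions can carry the same mutable variable only if opposite sides of the quadrilateral are the same arc of S. The coinciding variables then lie in the same monomial. Since n ≥ 3, some mutable variable still occurs to the first power. So Lemma 7(b) applies at every step.

By Lemma 1, every **x**(T′) agrees with a cluster up to units of R°. These units are constants, because cluster variables and the mutable members of **x**(T′) both have order zero along each f_p.

Now consider two seeds with the same variables up to constants, both satisfying 𝒜 ⊆ R ⊆ 𝒰°. The proof of Lemma 7(a) applies to both, so their exchange polynomials are proportional. By induction, all their clusters agree up to constants. This proves independence of T.

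For n = 3, the trees of [FP1, §6] compute E_p and H_p. So their special invariants are

$$J_p^q=\pm H_q(E_p),\qquad J_{pqr}=\pm[E_pE_qE_r].$$

Their extended cluster consists of the indecomposable factors of these invariants, taken over the sides and triangles of T. Let T be taut. Boundary segments give 0 and ±f_p. By (3), a boundary triangle gives an arc variable, possibly multiplied by f_p. By Lemma 4 their extended cluster is therefore ours, up to constants. Theorem FP and the preceding paragraph identify the two cluster structures. **This proves Theorem A.** ∎

## 5. Proof of Theorem C

The argument adapts the Wilson line idea of [IOS].

On a boundary line ℓ, number n−1 consecutive points of one colour by 0,…,n−2. We treat the black case. The white case is dual: exchanging V and V\* preserves the arc variables and frozen variables up to sign, and we use no other variables of **x**(T).

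By (1), $[E_0\cdots E_{n-1}]=\pm f_0$. For indices in [0,n−1] we also have

$$H_0(E_{n-1})=\pm f_0,\qquad H_i(E_{i-1})=f_{i-1},\qquad H_i(E_j)=0\ \text{ for all other } i\le j.\tag{5}$$

So $E_0,\dots,E_{n-1}$ span a lattice $L_\ell$ over 𝒜°. Likewise $H_0,\dots,H_{n-1}$ span a lattice $L'_\ell$ of covectors.

Suppose ℓ and ℓ′ lie over different boundary components and are joined by the lift of a simple path. The ends of the path can slide independently, so every pairing between a point of ℓ and a point of ℓ′ is an arc variable. Hence $L_\ell$ is dual to $L'_{\ell'}$ and contains every E_p on ℓ. Similarly $L'_\ell$ contains every H_p on ℓ.

We claim that $L'_\ell$ is dual to $L_\ell$. It suffices to show that $H_i(E_j)\in\mathcal A^\circ$ for 0 ≤ j < i ≤ n−1. If ℓ is entirely black, this is a determinant of vectors of $L_\ell$.

Otherwise the points 0,…,n−1 are distinct in S. Take a taut triangulation joining all of them to a point r on another component. Fix j, and put

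$$D_i^k=[i^kr^{n-k}],\qquad K_i^k=v_j\wedge F_i^{k-1}\wedge F_r^{n-k}.$$

Then $K_{j+1}^k\sim D_j^k$ and $K_i^1=D_j^1$. The Plücker relation gives

$$D_i^{k-1}K_{i+1}^k\approx K_i^kD_{i+1}^{k-1}+K_{i+1}^{k-1}D_i^k .$$

Apply Lemma 7(b) for i = j+1,…,n−2, and for each i take k = 2,…,n in turn. We obtain $H_i(E_j)=\pm K_i^n\in\mathcal A^\circ$, which proves the claim.

Therefore $L_\ell=L_{\ell'}$. By Lemma 2, all boundary lines have the same lattice, and it is π-invariant. The lattice principle gives R ⊆ 𝒜°, and Theorem A completes the proof. ∎

## 6. Proof of Theorem B

Let n = 3. By Theorem C we may assume that S has one boundary component, with m marked points, and genus g ≥ 1.

We will show that 𝒜° and R° agree near every point of Spec R°, and that R° is integral over 𝒜°. Together these imply equality.

### 6.1 More cluster variables

Insert a point p+½ in each boundary segment. Give it the flag $(E_{p+1},H_p)$ if p is black, and $(E_p,H_{p+1})$ if p is white. We call the result the *refined surface*. By (1), each of its segments has one of two types:

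- **type E:** the flags are (E,H) and (E′,H), with E∧E′ ∼ H;
- **type H:** the flags are (E,H) and (E,H′), with H∧H′ ∼ E.

**Lemma 8.** *On the refined surface, $H_A(E_B)\in\mathcal A^\circ$ for every essential arc AB. For every triangle ABC of compatible essential arcs, $[E_AE_BE_C]$ and $[H_AH_BH_C]$ lie in 𝒜°.*

*Proof.* To a taut triangulation of the refined surface, attach the two pairings on each arc and the determinant $[E_AE_BE_C]$ of each inner triangle. The two arcs of a boundary triangle share one pairing, which we count once. We claim that this family is a cluster up to units.

If we refine a taut T by joining each new point to the apex of its triangle, the family is the mutable part of **x**(T). By Lemma 1 it remains to check flips.

Two inner triangles are handled by (4). For two boundary triangles of the same type, the family does not change. For opposite segments with flags (E,H),(E,H′) and (e,φ),(e′,φ), use

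$$H(e)H'(e')\approx H(e')H'(e)+\varphi(E).$$

Finally, let PP′ be a segment, and replace PAB, PP′A by P′AB, PP′B. For type H use

$$H(E_A)H'(E_B)\approx H(E_B)H'(E_A)+[EE_AE_B].$$

For type E use, in order,

$$H_A(E)\,[E'E_AE_B]\approx H_A(E')[EE_AE_B]+H(E_A)H_A(E_B),$$

$$[EE_AE_B]\,H_B(E')\approx[E'E_AE_B]H_B(E)+H(E_B)H_B(E_A).$$

All four relations are instances of φ(u)ψ(u′) − φ(u′)ψ(u) = ⟨φ∧ψ, u∧u′⟩.

Each pairing in the family belongs to a directed edge of the ideal triangulation τ from Lemma 1. There is one puncture, so τ has no self-folded triangles and has at least six edge ends at the puncture. Consequently, in these relations and in (4), pairings in different monomials on the right belong to different directed edges. The monomials are therefore coprime. Each right side contains a face variable, or φ(E), to the first power. Lemma 7(b) proves the claim.

Mutating $[E_AE_BE_C]$ gives $[H_AH_BH_C]$ up to a unit. To see this, expand their product as the determinant of the matrix of pairings, which has zero diagonal, and apply Lemma 7(b). ∎

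For an arc α = AB, put $d_\alpha=H_A(E_B)H_B(E_A)$. It is nonzero exactly when the two flags are transversal.

**Lemma 9.** *If α is a nonseparating arc of the refined surface, then R ⊆ 𝒜°[1/d_α].*

*Proof.* To each lift AB of α attach the basis $E_A,\ H_A\wedge H_B,\ E_B$. Its determinant is ±d_α, so it spans a lattice over 𝒜°[1/d_α]. Up to units, the dual basis is $H_B,\ E_A\wedge E_B,\ H_A$.

Cutting along α gives a connected surface with two boundary components, each containing one copy of α. A simple path between the copies thickens to a quadrilateral whose sides and diagonals are essential arcs. Up to units, the transition matrix between the two bases consists of pairings, 2×2 determinants of pairings, and the triangle determinants of Lemma 8. So the two lattices agree. By Lemma 2, the lattice is π-invariant.

Any marked point p forms a triangle of essential arcs with the copy of α on the other component of the cut surface. By Lemma 8, E_p lies in the lattice and H_p lies in its dual. Apply the lattice principle. ∎

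### 6.2 Every point has a transversal arc

Number the refined points of one boundary line by ½ℤ. Let M ∈ π be the translation p ↦ p+m. Since h = 1, **M is a product of commutators**.

The only facts about 𝒜 used from now on are Lemmas 8 and 9 and statement (8) below. They are symmetric under exchanging colours. So we may assume that a longest monochrome run on the line is black and contains 0 and 1. If it has at least three points, we also take −1 black. Otherwise −1 and 2 are white. For m ≤ 2, all points are black.

Consider a simple nonseparating loop based on the boundary. Its two ends can slide together along the boundary, and the leading end can slide ahead by up to a full turn. The result remains a simple nonseparating arc. So, after inverting some of the standard generators γ of π, we have for each of them:

$$\text{the path from }x\text{ to }\gamma y\text{ is a nonseparating arc whenever }y\le x\le y+m.\tag{6}$$

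**Lemma 10.** *At every point of X°, some nonseparating refined arc α has d_α ≠ 0.*

*Proof.* Suppose not. We work in the projective plane.

A flag (u,φ) transversal to neither end of a type E segment has H(u) = 0. Otherwise φ(E) = φ(E′) = 0, so φ is proportional to H, contradicting φ(u) = 0.

It follows that a flag transversal to none of $F_0,F_{1/2},\dots,F_2$ equals F₁. Indeed, u lies on H₀ and H₁, so u = E₁. Then H₂(u) ≠ 0, so φ(E₂) = 0 and φ = H₁.

*Case m ≥ 3.* By (6), both γF₀ and $\gamma F_{-1/2}$ equal F₁. But F₀ and $F_{-1/2}$ are distinct.

*Case m = 2.* We get $\gamma F_j=F_{j+1}$ for all integers j and all generators γ. So π acts on the set of these flags through a cyclic group, and M acts trivially. But F₂ ≠ F₀.

*Case m = 1.* Put $u_j=\gamma E_j$. By (6) and the first observation, u_j lies on H_j and $E_{j+1}$ lies on γH_j.

Suppose $u_j\ne E_{j+1}$ for some j. Both points lie on H_j and on γH_j, so these lines coincide. Then $u_{j+1}$ lies on $H_j\cap H_{j+1}$, and so equals $E_{j+1}$. By induction, $u_k=E_k$ for all k > j.

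The sequence $\gamma M^kE_0\wedge M^kE_0$ satisfies a linear recurrence with nonzero characteristic roots. It vanishes for large k, hence for all k.

So each generator either fixes all the points E_j or shifts them all by one. Again π acts through a cyclic group, and M acts trivially. But E₁ ≠ E₀. ∎

### 6.3 Integrality

**Lemma 11.** *R° is integral over 𝒜°.*

*Proof.* Suppose not. Choose a valuation ring W of Frac R containing 𝒜° but not R°. Among finitely many generators of R°, let t have the least valuation. Then R° ⊆ W[t].

Pass to the residue field of W[t], and localize the image of W at the radical of (t⁻¹). This is a rank one valuation ring not containing t. Extend the valuation to an algebraic closure K, with valuation ring O.

The map X° → Spec R° is surjective. So we obtain a point of X°(K) at which 𝒜° takes values in O but R° does not. In particular the f_p are units of O. We will contradict the lattice principle.

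**Step 1: tr M and tr M⁻¹ lie in O.**

Suppose not. Replacing M by M⁻¹ in this step if necessary, its eigenvalues satisfy |λ₁| > |λ₂| ≥ |λ₃| and |λ₁| > 1. Write K³ = Ke ⊕ V′, where e is a λ₁-eigenvector and V′ is M-invariant. The E_q span K³, so some E_q has a nonzero e-component.

Let δ be a generator γ or its inverse. By (6) and Lemma 8, for all p in a full period the sequence

$$H_p(M^{-j}\delta M^jE_q),\qquad j\in\mathbb Z,\tag{7}$$

is bounded. The M-translates of these H_p span the dual space.

A bounded sequence $\sum_\mu c_\mu(j)\mu^j$ with polynomial coefficients has $c_\mu=0$ whenever |μ| > 1. Otherwise a polynomial in the shift operator would turn it into a nonzero multiple of $\mu^j$.

If |λ₂| = |λ₃|, the terms of (7) with |μ| > 1 are exactly those coming from the V′-component of δe. So that component is killed by all translates of the H_p, and it vanishes.

If |λ₂| > |λ₃|, diagonalize M. The ratio λ₁/λ₃ occurs only once, so $\gamma_{31}=(\gamma^{-1})_{31}=0$. The cofactor formula then gives γ₂₁γ₃₂ = 0. Suppose γ₂₁ ≠ 0, so that γ₃₂ = 0. Then γ₂₁ is the only entry contributing to the term $(\lambda_1/\lambda_2)^j$ of (7). That term is nonzero for some p, a contradiction.

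In both cases every generator preserves Ke. Since M is a product of commutators, λ₁ = 1. This contradicts |λ₁| > 1.

**Step 2: the lattice L = OE₀+OE₁+OE₂ is M-invariant, and $E_q\in L$, $H_q\in L^*$ for all q.**

By Theorem FP, applied to arcs parallel to the boundary,

$$H_p(E_q)\in\mathcal A\qquad\text{for integers }p,q\text{ with }|p-q|\le m.\tag{8}$$

*Case m = 1.* Use Step 1, the Cayley–Hamilton theorem and $H_q=E_q\wedge E_{q+1}$.

*Case m = 2.* Write $E_{j+3}=s_jE_{j+2}-s'_jE_{j+1}+\varepsilon_jE_j$, with 2-periodic coefficients. Here $\varepsilon_j=f_{j+1}/f_j$ is a unit, and $s'_j=H_{j+2}(E_j)/f_j$ lies in O by (8). Direct calculation gives

$$\operatorname{tr}M=s_0s_1-s'_0-s'_1,\qquad\operatorname{tr}M^{-1}=s'_0s'_1-\varepsilon_1s_0-\varepsilon_0s_1 .$$

So ε₁s₀ and ε₀s₁ have sum and product in O. Both therefore lie in O, and the assertion follows.

*Case m ≥ 3.* By (5) and (8), H₀,H₁,H₂ is a basis of L\*. By (8), $E_q\in L$ and $H_q\in L^*$ for 2−m ≤ q ≤ m. This range contains a period, so it suffices to show ML ⊆ L or M⁻¹L ⊆ L. By (5), the first and last coordinate functions for the basis E₀,E₁,E₂ are ±H₁/f₀ and ±H₀/f₀.

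Suppose −1 is black. Then $H_{-1},H_0,H_1$ is also a basis of L\*, and (8) gives M⁻¹E₁, M⁻¹E₂ ∈ L. The trace of M⁻¹ now gives H₁(M⁻¹E₀) ∈ O. The pairings of M⁻¹E₀ with $H_{-1}$ and H₀ lie in O by (8). So M⁻¹L ⊆ L.

Suppose −1 and 2 are white. Then (1) gives

$$E_{m-1}=\pm f_{m-1}E_{m+1}\pm H_{m-1}(E_{m+1})E_m,\qquad H_1=\pm H_3(E_1)H_2\pm f_1H_3 .$$

The first identity shows ME₁ ∈ L, and we already have ME₀ ∈ L. The trace of M then gives H₀(ME₂) ∈ O. By (8), H₂(ME₂) and H₃(ME₂) lie in O. By the second identity, so does H₁(ME₂). So ML ⊆ L.

**Step 3: L is π-invariant.**

By Step 2 and (5), $H_{jm},H_{jm+1},H_{jm+2}$ is a basis of L\* for every j. We apply (6) and Lemma 8 to each generator γ.

The flag $F_{1/2}$ is (E₁,H₀), so the arc from ½ to γ(½) gives H₀(γE₁) ∈ O. The arcs from 1 and 2 to γ(1) give the pairings of γE₁ with H₁ and H₂. So γE₁ ∈ L.

If m = 1, the same argument applies to every E_q. If m ≥ 2, pair γE₀ with H₀,H₁,H₂, and pair γE₂ with $H_m,H_{m+1},H_{m+2}$.

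Thus γL ⊆ L, and equality holds because det γ = 1. By the lattice principle, R° takes values in O. This is the desired contradiction. ∎

### 6.4 Conclusion

Suppose r ∈ R° ∖ 𝒜°. Choose a maximal ideal 𝔪 of 𝒜° containing the proper ideal {d ∈ 𝒜° : dr ∈ 𝒜°}.

By Lemma 11 and lying over, 𝔪 comes from a point of X°. By Lemma 10, some nonseparating refined arc has d_α ∉ 𝔪. By Lemma 9, $d_\alpha^Nr\in\mathcal A^\circ$ for some N. Then $d_\alpha^N\in\mathfrak m$, a contradiction.

Hence 𝒜° = R°, and R° = 𝒰° by Theorem A. **This proves Theorem B.** ∎
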